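# Testing mutual independence in total variation with sums of pairwise rank statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing mutual independence of $m$ continuous variables when $m$ is large. Rank tests for this problem aggregate pairwise dependence measures, and their power has been described through these measures rather than through the joint law. We prove an inequality that links the two. For every pairwise Markov random field with potentials bounded by $B\ge1$, the squared Hellinger distance from independence is at most an absolute constant times $B$ times the sum of the pairwise squared Hellinger distances. The graph, the state spaces, the marginals and the total interaction strength are arbitrary, and the factor $B$ is sharp. We then determine the minimax sample size for detecting total variation distance $\epsilon$ from independence in nonparametric pairwise models. For $s$-Hölder potentials on an arbitrary graph it is of order $m^{1+1/s}\epsilon^{-2-1/s}$, and a distribution-free test based on sums of pairwise rank statistics attains it. For Ising and Potts models with bounded couplings and arbitrary external fields, the required sample size is linear in $m$ up to a logarithm.

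## 1. Introduction

Let $\mathbf X_1,\dots,\mathbf X_n$ be independent copies of a random vector $\mathbf X=(X^{(1)},\dots,X^{(m)})$ with law $P$ and continuous marginals. We ask how large $n$ must be, as a function of $m$, to detect a violation of
$$H_0:\quad X^{(1)},\dots,X^{(m)}\text{ are mutually independent.}\tag{1.1}$$

Most tests designed for large $m$ aggregate pairwise statistics. Schott (2005) summed squared Pearson correlations, and the Gaussian minimax theory for statistics of this kind is due to Cai and Ma (2013) and Leung and Shao (2019). Leung and Drton (2018) obtained distribution-free tests by summing rank correlations. They proved rate-optimality under Gaussian equicorrelation and asked for optimality against broader alternatives. Related work treats distance covariances (Yao, Zhang and Shao, 2018), maxima (Han, Chen and Liu, 2017; Drton, Han and Shi, 2020) and $L_q$ norms (Zhao, Wang and Feng, 2026). In all of this work the signal is a norm of pairwise coefficients. Outside the Gaussian copula model, it is unclear how far $P$ can be from $H_0$ when such a norm is small.

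A second literature separates the hypotheses by a distance between joint laws. For $s$-smooth densities in fixed dimension $m$, the minimax rate is $n^{-2s/(4s+m)}$ (Albert et al., 2022; Kim, Balakrishnan and Wasserman, 2022; Li and Yuan, 2024; see also Berrett, Kontoyiannis and Samworth, 2021). This rate is of no use for large $m$, so some structure is needed.

The structure that matches pairwise tests is that of a *pairwise Markov random field*, whose log-density is a sum of bivariate functions. Such a law has maximal entropy given its bivariate marginals. Within this class, pairwise independence therefore implies mutual independence. The difficulty is to make this implication quantitative without losing powers of $m$. For Ising models with bounded couplings, the results of Daskalakis, Dikkala and Kamath (2019) give a sample size of order $m^4\epsilon^{-4}$, up to logarithms, at total variation distance $\epsilon$. They and Gheissari, Lubetzky and Peres (2018) obtain nearly linear bounds in special cases, such as high-temperature ferromagnets without external field.

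Our first result is such a quantitative statement. Write $H$ for the Hellinger distance. If $P$ is a pairwise Markov random field with marginals $\mu_p$ and potentials bounded by $B\ge1$, then
$$H^2\Big(P,\bigotimes_p\mu_p\Big)\le 10^6B\sum_{p<q}H^2(P_{pq},\mu_p\otimes\mu_q).\tag{1.2}$$
No sparsity, correlation decay or sign condition is assumed.

Daskalakis and Pan (2017) proved Hellinger subadditivity for Bayesian networks, which gives pairwise terms for trees. The bounds of Ding, Daskalakis and Feizi (2021) for Markov random fields involve sums of unsquared distances over cliques. For uniform binary marginals, a bound like (1.2) can be derived from hypercontractivity, as in O'Donnell and Zhao (2018). That argument deteriorates as states become rare or numerous, which is what happens in a nonparametric model.

Our second result is a minimax theorem for (1.1) in total variation. If the squared $s$-Hölder norms of the potentials sum to at most $L^2$, where $1\le L\le m$, then the necessary and sufficient sample size is of order
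$$n_*=\frac{m}{\epsilon^{2}}\Big(\frac L\epsilon\Big)^{1/s}.\tag{1.3}$$
This is the bivariate rate with $n$ replaced by $n/m$. The upper bound is attained by a rank test of the type proposed by Leung and Drton. To our knowledge, (1.3) is the first sharp rate for testing mutual independence in total variation over nonparametric graphical models of growing dimension and unrestricted degree.

Section 2 presents (1.2), and Section 3 defines the test. Section 4 contains the minimax theorem and a version for discrete models. Section 5 discusses what remains open. The longer proofs are in the appendices.

### 1.1. Notation

For laws with densities $g,g'$, we write $H^2=\int(\sqrt g-\sqrt{g'})^2$ and $\mathrm{TV}=\frac12\int|g-g'|$. We use the standard bounds $\mathrm{TV}^2\le H^2\le\min(\mathrm{KL},\chi^2,2\mathrm{TV})$. Let $d(P)$ be the total variation distance from $P$ to the set of all product measures.

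Given probability measures $\mu_p$, a bounded kernel $f_{pq}$ is *canonical* if it integrates to zero in each argument. The canonical part of $f_{pq}$ is
$$f^\circ_{pq}=f_{pq}-\int f_{pq}\,d\mu_p-\int f_{pq}\,d\mu_q+\iint f_{pq}\,d\mu_p\,d\mu_q .$$
We set $f_{qp}(y,x)=f_{pq}(x,y)$, identify an array $(f_{pq})$ with the function $f(x)=\sum_{p<q}f_{pq}(x_p,x_q)$, and write
$$\|f\|^2=\sum_{p<q}\iint f_{pq}^2\,d\mu_p\,d\mu_q .$$

The letters $c,C$ denote positive constants that may change from line to line. They are absolute in Section 2 and Appendices A and B. Elsewhere they may depend on the parameters $s,B,\alpha,\beta$, but not on $m,n,L,K,r$ or $\epsilon$ unless this is stated.

## 2. Pairwise and joint dependence

Let $\nu_1,\dots,\nu_m$ be finite measures on arbitrary measurable spaces. A pairwise Markov random field with potentials $f_{pq}$ is a law
$$P(dx)\propto\exp\Big\{\sum_{p<q}f_{pq}(x_p,x_q)\Big\}\prod_p\nu_p(dx_p).\tag{2.1}$$
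We assume $|f_{pq}|\le B$ for some $B\ge1$.

**Example 2.1** (Ising and Potts models). Finite state spaces give these models. The measures $\nu_p$ encode the external fields.

**Example 2.2** (Minimum information copulas). For any bounded potentials on $[0,1]^2$, the $\nu_p$ can be chosen so that all marginals are uniform (Carlier and Laborde, 2020; Sei and Yano, 2024). Every array of bounded potentials thus defines a copula.

Let $\mu_p$ be the marginals of $P$, let $Q=\bigotimes_p\mu_p$, and define
$$\mathcal H^2=\sum_{p<q}H^2(P_{pq},\mu_p\otimes\mu_q),\qquad J=J(P)=\mathrm{KL}(P\|Q)+\mathrm{KL}(Q\|P).$$
The first term of $J$ is the total correlation of $P$.

Replacing $f_{pq}$ by $f^\circ_{pq}$ only changes the $\nu_p$. We therefore take the potentials to be canonical for the $\mu_p$ and bounded by $4B$. Then $\log(dP/dQ)=f+a$, where $a$ is a sum of bounded univariate functions. Since $\mathbb E_Pa=\mathbb E_Qa$ and $\mathbb E_Qf=0$,
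$$\mathrm{KL}(Q\|P)=-\mathbb E_Qa,\qquad J=\mathbb E_Pf.\tag{2.2}$$

The second identity is well known. Used alone, it loses the factor $\|f\|$, which can be of order $m$. The following lower bound removes this loss.

**Lemma 2.1.** *Let $\lambda\ge1$ satisfy $|f_{pq}|\le\lambda$ for all $p,q$. Suppose that one of the following conditions holds:*

*(a) $\|f\|\le\lambda$.*

*(b) $\sum_{p\ne q}\int f_{pq}(x,y)^2\mu_p(dx)\le\lambda^2$ for all $q$ and $y$, and $\sum_{p<q}\mathbb E_Q[f_{pq}v_pv_q]\ge-\lambda\sum_p\mathbb E_Qv_p^2$ for all $v_p\in L^2(\mu_p)$.*

*Then $\mathrm{KL}(Q\|P)\ge\|f\|^2/(300\lambda)$.*

The proof, in Appendix B, constructs a coupling of the $\mu_p$ that gains energy at a small cost in entropy.

**Theorem 2.2.** *Let $P$ be as in (2.1).*

*(i) We have $H^2(P,Q)\le10^6B\,\mathcal H^2$. If $\mathcal H<1/601$, then also $J\le5000B\,\mathcal H^2$.*

*(ii) If $\lambda$ is as in Lemma 2.1(b), then $J\le1203\lambda\,\mathcal H^2$ for every value of $\mathcal H$.*

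*Proof.* Let $\lambda$ be as in Lemma 2.1 and put $x=\|f\|/\lambda$. The density $\varphi$ of $P_{pq}$ with respect to $\mu_p\otimes\mu_q$ satisfies $\varphi-1=(\sqrt\varphi-1)^2+2(\sqrt\varphi-1)$. By Lemma 2.1, (2.2) and the Cauchy–Schwarz inequality,
$$\frac{\lambda x^2}{300}\le J\le\lambda(\mathcal H^2+2x\mathcal H).$$
Hence $x\le601\mathcal H$ and $J\le1203\lambda\mathcal H^2$. This proves (ii).

For (i), take $\lambda=\max(4B,\|f\|)$. If $\mathcal H<1/601$, then $x<1$. This forces $\lambda=4B$, and so $H^2(P,Q)\le J\le5000B\mathcal H^2$. Otherwise $H^2(P,Q)\le2\le10^6\mathcal H^2$. ∎

One may replace $\mathcal H^2$ by the larger sum of the pairwise mutual informations $I(X^{(p)};X^{(q)})$. For an Ising model with spins $\pm1$, coupling matrix $\vartheta$ and arbitrary fields, condition (b) holds with $\lambda=4\max(1,\|\vartheta\|_{\rm op})$. Thus, at every temperature,
$$\mathrm{KL}(P\|Q)\le5000\max(1,\|\vartheta\|_{\rm op})\sum_{p<q}I(X^{(p)};X^{(q)}).$$

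The dependence on $B$ in Theorem 2.2(i) cannot be improved.

**Proposition 2.3.** *For every sufficiently large $B$, there is a model (2.1) with binary variables and potentials bounded by $B$ such that $H^2(P,Q)\ge c$ and $\mathcal H^2\le C/B$.*

## 3. Test statistics

### 3.1. A sum of pairwise rank statistics

Fix positive integers $N$ and $K$ with $n\ge8N$ and $K\le n_0:=\lfloor n/2\rfloor$. The first $n_0$ observations form a reference sample, and we put
$$\hat F_p(x)=\frac{\#\{i\le n_0:X_i^{(p)}\le x\}}{n_0+1},\qquad \kappa(t,t')=Ke^{-K|t-t'|}.$$

From the remaining observations, form $N$ batches, each consisting of $2\ell$ disjoint pairs, where $\ell=\lfloor n/(8N)\rfloor$. Within a batch, let $a_i^{(p)}$ and $b_i^{(p)}$ be the values of $\hat F_p$ at the $p$-th coordinates of the two members of pair $i$. Define
$$h_{ij}^{(p)}=\kappa(a_i^{(p)},a_j^{(p)})-\kappa(a_i^{(p)},b_j^{(p)})-\kappa(b_i^{(p)},a_j^{(p)})+\kappa(b_i^{(p)},b_j^{(p)})$$
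and
$$T=\sum_{p<q}\ \frac1{4\ell^2}\sum_{i\le\ell<j}h_{ij}^{(p)}h_{ij}^{(q)}.\tag{3.1}$$

The term indexed by $(p,q)$ depends only on the ranks of variables $p$ and $q$. It is a split-sample estimator, in the manner of Kim and Ramdas (2024), of the Hilbert–Schmidt independence criterion of Gretton et al. (2005). Since $2\sum_{p<q}h^{(p)}h^{(q)}=(\sum_ph^{(p)})^2-\sum_p(h^{(p)})^2$, the statistic can be computed in $O(mn^2)$ operations.

To identify the target of $T$, let $\phi(t)\in L^2(\mathbb R)$ be the function
$$z\mapsto\sqrt2\,Ke^{-K(z-t)}1\{z\ge t\}.$$
Then $\langle\phi(t),\phi(t')\rangle=\kappa(t,t')$. Given the reference sample, let $\Sigma_{pq}$ be the cross-covariance tensor of $\phi(\hat F_p(X^{(p)}))$ and $\phi(\hat F_q(X^{(q)}))$, and set
$$\Theta^2=\sum_{p<q}\|\Sigma_{pq}\|^2 .$$
Put $\Delta_i^{(p)}=\phi(a_i^{(p)})-\phi(b_i^{(p)})$. The vectors
$$Y_i=\tfrac12\big(\Delta_i^{(p)}\otimes\Delta_i^{(q)}\big)_{p<q}\tag{3.2}$$
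are conditionally i.i.d. They have mean $(\Sigma_{pq})_{p<q}$ and norm at most $mK$. The statistic $T$ is the inner product of the averages of $Y_1,\dots,Y_\ell$ and of $Y_{\ell+1},\dots,Y_{2\ell}$. Hence $T$ is conditionally unbiased for $\Theta^2$.

### 3.2. Null distribution

Let $T_1,\dots,T_N$ be the values of (3.1) in the $N$ batches. Under $H_0$, their joint law does not depend on the marginals. Let $t_\alpha$ be the $(1-\alpha)$-quantile of $\max_b|T_b|$ under this law. The test $\Phi_K$ rejects $H_0$ when $\max_b|T_b|>t_\alpha$. It has level $\alpha$ for all $m$ and $n$.

**Lemma 3.1.** *Under $H_0$ we have $\mathbb ET^2\le72m^2K^2/\ell^2$. Consequently, $t_\alpha\le9\sqrt{N/\alpha}\,mK/\ell$.*

## 4. Power and minimax optimality

Throughout this section, $0<\alpha<\beta<1$ are fixed.

### 4.1. Rate-optimality for smooth potentials

For $s>0$, the norm $\|g\|_{C^s}$ of a function on $[0,1]^2$ is the sum of the sup norms of its derivatives of order at most $s'=\lceil s\rceil-1$ and the $(s-s')$-Hölder constants of its derivatives of order $s'$.

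For $B\ge2$, let $\mathcal M_m(s,B,L)$ consist of the laws of $(G_1(U_1),\dots,G_m(U_m))$, where the $G_p$ are strictly increasing and the vector $U\in[0,1]^m$ has the following properties:

1. The law of $U$ has the form (2.1), with $|f_{pq}|\le B$ and $\sum_{p<q}\|f_{pq}\|_{C^s}^2\le L^2$.
2. Each $U_p$ has a density with values in $[1/B,B]$.

The second requirement is automatic when smoothness is measured on the copula scale, as in Example 2.2. The choice $L=m$ allows every pair to carry an arbitrary potential from the unit Hölder ball. The total interaction at a single variable can then be of order $m$.

**Theorem 4.1.** *There are positive constants $N,C_1,C_2,c_1,\epsilon_0$, depending only on $s,B,\alpha,\beta$, such that the following statements hold for all $m\ge2$ and $1\le L\le m$, with $n_*$ as in (1.3).*

*(i) Let $0<\epsilon\le1$, $n\ge C_1n_*$ and $K=\lceil C_2(L/\epsilon)^{1/s}\rceil$. Then $\Phi_K$ has power at least $\beta$ against every $P\in\mathcal M_m(s,B,L)$ with $J(P)\ge\epsilon^2$. In particular, this holds whenever $d(P)\ge\epsilon$.*

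*(ii) Let $0<\epsilon\le\epsilon_0$ and $n\le c_1n_*$. Then every test of level $\alpha$ has power less than $\beta$ against some $P\in\mathcal M_m(s,B,L)$ with $d(P)\ge\epsilon$. This $P$ can be chosen with $\|f_{pq}\|_{C^s}\le L/m$ for all pairs.*

For potentials in the unit Hölder ball on an arbitrary graph, the minimax sample size is therefore of order $m^{1+1/s}\epsilon^{-2-1/s}$.

Part (i) rests on Lemma 2.1 and two further lemmas. The first makes no assumption on $P$. This matters because strongly interacting models need not satisfy the concentration inequalities on which power calculations usually rely. Let $c_0$ be the absolute constant in Lemma A.2, and choose $N$ so that $(1-c_0)^N\le(1-\beta)/2$.

**Lemma 4.2.** *For any $P$, conditionally on the reference sample, $\Phi_K$ rejects with probability at least $(1+\beta)/2$ whenever*
$$\Theta\ge C\big(\sqrt{mK/n}+mK/n\big).$$

*Proof.* For large $C$ we have $\ell\Theta\ge2mK$ and, by Lemma 3.1, $c_0\Theta^2>t_\alpha$. Apply Lemma A.2 to the vectors (3.2) in each batch. The batches are conditionally independent. ∎

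The second lemma accounts for the finite bandwidth and for the unknown marginals. Here $\|f\|$ refers to the canonical potentials of $U$.

**Lemma 4.3.** *Let $P\in\mathcal M_m(s,B,L)$ and $n\ge C$, and suppose that*
$$\zeta:=L\{K^{-s}+(n^{-1}\log n)^{\min(s,1)}\}\le c .$$
*Then, with probability at least $1-2m/n^2$ over the reference sample,*
$$J\le C\{(\|f\|+\zeta)\Theta+\zeta^2\}.\tag{4.1}$$

*Proof of Theorem 4.1(i).* Since $L\le m$ and $\epsilon\le1$, we have $n\ge C_1(L/\epsilon)^{1+1/s}$. For $C_1\ge1$, this gives
$$\zeta/\epsilon\le C_2^{-s}+n^{s/(s+1)}(n^{-1}\log n)^{\min(s,1)} .$$
Because $s/(s+1)<\min(s,1)$ and $n\ge C_1$, the right side can be made arbitrarily small by choosing first $C_2$ and then $C_1$ large.

Lemma 2.1 with $\lambda=\max(4B,\|f\|)$ gives $\|f\|\le C(\sqrt J+J)$. Insert this into (4.1). If $\Theta$ is below a small constant, the terms containing $J$ can be absorbed into the left side, and we get $J\le C(\Theta^2+\zeta^2)$. In all cases, therefore,
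$$\min(J,1)\le C(\Theta^2+\zeta^2).$$

It follows that $\Theta\ge c\epsilon$ with probability at least $1-2m/n^2\ge(1+\beta)/2$. Finally, $mK/n\le(C_2+1)\epsilon^2/C_1$, so Lemma 4.2 applies when $C_1$ is large. The power is at least $(1+\beta)^2/4\ge\beta$. ∎

Part (ii) is proved in Appendix D.

### 4.2. Dimension proportional to the sample size

Leung and Drton (2018) studied power when $m/n\to\gamma\in(0,\infty)$. In their Gaussian setting, a signal of constant order is necessary and sufficient. The same is true here, with the signal measured by a divergence between joint laws.

**Corollary 4.4.** *Fix $s$, $B$, $L\ge1$ and $\gamma$, and let $m/n\to\gamma$. There are constants $K$, $C'$ and $c'>0$ with the following properties for all large $n$. The test $\Phi_K$ has power at least $\beta$ uniformly over $\{P\in\mathcal M_m(s,B,L):J(P)\ge C'\}$. No test of level $\alpha$ has this property with $c'$ in place of $C'$.*

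*Proof.* Choose $K$ so that $\zeta\le c$ for large $n$. Since $\|f\|\le4L$, inequality (4.1) gives $J\le C(L\Theta+1)$. Lemma 4.2 then applies for large $C'$. The second claim is Theorem 4.1(ii) with a small fixed $\epsilon$. ∎

### 4.3. Discrete models

The method also applies to finite state spaces, where arbitrary external fields can make some states very rare.

**Theorem 4.5.** *Let $m,r\ge2$, $B\ge1$ and $0<\epsilon\le\epsilon_0$, where $\epsilon_0$ is a small absolute constant. There is a level-$\alpha$ test of independence on $\{1,\dots,r\}^m$ that uses at most*
$$C\Big(\frac{mr}{\epsilon^2}+\frac{mr\log(mr)}{\epsilon}\Big)$$
*observations and has power at least $\beta$ against every model (2.1) with $|f_{pq}|\le B$ and $d(P)\ge\epsilon$. Every such test requires at least $c\,mr/\epsilon^2$ observations.*

The bounds match when $\epsilon\le1/\log(mr)$, and otherwise differ by at most a logarithmic factor. For $r=2$, the theorem covers all Ising models with bounded couplings, whatever their graph and external fields.

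## 5. Discussion

Summing pairwise statistics is usually justified by convenience. Theorems 2.2 and 4.1 show that, in pairwise models with bounded smooth potentials, it loses only a constant factor in sample size relative to any test of the joint law. This remains true when the interactions are dense, strong and of both signs.

The bandwidth in Theorem 4.1 depends on $s$, $L$ and $\epsilon$. One can instead run $\Phi_K$ for $K=1,2,4,\dots$ with a Bonferroni correction. This multiplies the bound on $t_\alpha$ in Lemma 3.1 by a factor of order $\sqrt{\log n}$, and the required sample size by the same factor.

Several questions remain open. Our test is not the Kendall test, and we do not address Leung and Drton's conjecture about that particular statistic. Gaussian copulas have unbounded potentials and lie outside our class. When $m/n\to\infty$, total variation alternatives in our class cannot be detected uniformly, and we have not determined the sharp rate for separation in total correlation. We also do not know whether the logarithmic term in Theorem 4.5 is necessary.

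## Appendix A. Technical lemmas

**Lemma A.1.** *Let $g$ be a canonical array for a product measure $Q$, and let $\rho^2=\sum_{p<q}\|g_{pq}\|_\infty^2$. Then $\|g\|_{L^k(Q)}\le(k-1)\rho$ for $k\ge2$. If $\rho\le1/6$, then $\mathbb E_Qe^g\le1+15\rho^2$.*

*Proof.* Martingale differences $D_i$ satisfy $\|\sum D_i\|_k^2\le(k-1)\sum\|D_i\|_k^2$ for $k\ge2$ (Rio, 2009). The sums $\sum_{p<q}g_{pq}$ are martingale differences in $q$. For fixed $q$, their terms are martingale differences in $p$ if $X^{(q)}$ is revealed first. Applying the inequality twice gives the moment bound. Since $k^k/k!\le e^k$, we obtain $\mathbb Ee^g\le1+\sum_{k\ge2}(e\rho)^k\le1+15\rho^2$. ∎

The next lemma is in the spirit of Hoffmann-Jørgensen inequalities for U-statistics (see Giné, Latała and Zinn, 2000). Canonne et al. (2021) obtained a related guarantee for mean testing on the hypercube, using a different test.

**Lemma A.2.** *There is an absolute constant $c_0>0$ with the following property. Let $Y_1,\dots,Y_\ell,Y_1',\dots,Y_\ell'$ be i.i.d. in a separable Hilbert space, with $\|Y_i\|\le M$ and mean $\theta$. Let $\bar Y$ and $\bar Y'$ be the two averages. If $\ell\|\theta\|\ge2M$, then*
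$$\mathbb P\big(|\langle\bar Y,\bar Y'\rangle|\ge c_0\|\theta\|^2\big)\ge c_0.$$

*Proof.* Take $M=1$. Put $a=\ell\|\theta\|\ge2$, $V=\sum Y_i$, $V'=\sum Y_i'$ and $S=\langle V,V'\rangle$. We must show that $|S|\ge ca^2$ with probability at least $c$.

For $\ell$ i.i.d. Hilbert-valued variables $\xi_i$, not necessarily centered, a direct calculation and Rosenthal's inequality give
$$\ell\,\mathbb E\|\xi_1\|^2\le\mathbb E\Big\|\sum\xi_i\Big\|^2,\qquad \mathbb E\Big\|\sum\xi_i\Big\|^4\le C\Big\{\Big(\mathbb E\Big\|\sum\xi_i\Big\|^2\Big)^2+\ell\,\mathbb E\|\xi_1\|^4\Big\}.\tag{A.1}$$
Define $\tau(y)^2=\mathbb E\langle y,V'\rangle^2$. For $\|y\|\le1$, (A.1) yields
$$\mathbb E\langle y,V'\rangle^4\le C\{\tau(y)^4+\tau(y)^2\}.\tag{A.2}$$

*Case 1: $\mathbb P(\tau(Y_1)>a^2)\ge1/(4\ell)$.* With probability at least $1-e^{-1/4}$, some $Y_i$ has $\tau(Y_i)>a^2$. Conditionally on the $Y_i$, apply the Paley–Zygmund inequality and (A.2) to the first such index. This gives
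$$\mathbb P\big(\max_i|\langle Y_i,V'\rangle|>a^2/2\big)\ge c.$$
Partial sums $S_j$ of i.i.d. variables satisfy $\mathbb P(\max_{j\le\ell}|S_j|>t)\le9\,\mathbb P(|S_\ell|>t/30)$ (Montgomery-Smith, 1993). Apply this conditionally on $V'$, with $t=a^2/4$. It follows that $\mathbb P(|S|>a^2/120)\ge c/9$.

*Case 2: $\mathbb P(\tau(Y_1)>a^2)<1/(4\ell)$.* The event that all $2\ell$ vectors satisfy $\tau\le a^2$ has probability at least $1/2$. Write $\mathbb E_*$ for expectation given this event. The vectors remain i.i.d., and their mean moves by at most $1/(2\ell)$. Hence $\mathbb E_*S\ge(a-1/2)^2\ge a^2/2$, and $\sigma^2:=\mathbb E_*S^2\ge a^4/4\ge1$.

Let $\Gamma=\mathbb E_*[V\otimes V]$ and $\tau_*(y)=\|\Gamma^{1/2}y\|$. On the conditioning event,
$$\tau_*(Y_i)^2\le2\tau(Y_i)^2\le8\sigma^2.$$
Moreover, $\ell\,\mathbb E_*\tau_*(Y_1)^2\le\mathbb E_*\|\Gamma^{1/2}V'\|^2=\sigma^2$ by (A.1).

Now apply (A.1) to $S$ given $V'$. Then apply (A.1) to $\Gamma^{1/2}V'$, and (A.2) under $\mathbb E_*$. We obtain
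$$\mathbb E_*S^4\le C\big\{\mathbb E_*\|\Gamma^{1/2}V'\|^4+\ell\,\mathbb E_*\langle Y_1,V'\rangle^4\big\}\le C\big\{\sigma^4+\ell\,\mathbb E_*[\tau_*(Y_1)^4+\tau_*(Y_1)^2]\big\}\le C\sigma^4 .$$
By the Paley–Zygmund inequality, $|S|\ge\sigma/2\ge a^2/4$ with conditional probability at least $c$. ∎

We also need a standard high-temperature estimate.

**Lemma A.3.** *Let $\sigma\in\{\pm1\}^m$ have law proportional to $\exp(\sum_{p<q}\vartheta_{pq}\sigma_p\sigma_q)$, where $|\vartheta_{pq}|\le\tau\le1/(4m)$. Then $|\mathbb E\sigma_p\sigma_q|\le2\tau$ for $p\ne q$.*

*Proof.* Let $\rho$ be the supremum of $|\mathbb E\sigma_p\sigma_q|$ over all such models and all $p\ne q$. Multiply the couplings at $p$ by $t\in[0,1]$. The correlation vanishes at $t=0$, and its derivative in $t$ is $\sum_{j\ne p}\vartheta_{pj}\operatorname{Cov}(\sigma_p\sigma_q,\sigma_p\sigma_j)$. The covariance is at most $1$ for $j=q$, and at most $2\rho$ in absolute value otherwise. Thus $\rho\le\tau+2m\tau\rho\le\tau+\rho/2$. ∎

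## Appendix B. Proofs for Section 2

*Proof of Lemma 2.1.* Let $P'$ have marginals $\mu_p$ and a bounded density with respect to $Q$. Then $0\le\mathrm{KL}(P'\|P)=\mathrm{KL}(P'\|Q)-\mathbb E_{P'}f-\mathbb E_Qa$. By (2.2),
$$\mathrm{KL}(Q\|P)\ge\mathbb E_{P'}f-\mathrm{KL}(P'\|Q).\tag{B.1}$$
We construct a suitable $P'$. Put $g=f/\lambda$, so that $|g_{pq}|\le1$. Expectations without a subscript are taken under $Q$.

*Step 1: light states.* Define
$$\sigma_q^2(y)=\sum_{p\ne q}\int g_{pq}(x,y)^2\mu_p(dx),\qquad \Lambda_q=\{y:\sigma_q^2(y)\le2\}.$$
We call the states in $\Lambda_q$ light. A similar splitting occurs in moment inequalities for U-statistics (Giné, Latała and Zinn, 2000). We claim that, summing over ordered pairs,
$$\sum_{p\ne q}\mathbb E\big[g_{pq}^2\,1\{X^{(q)}\in\Lambda_q\}\big]\ge\tfrac12\|g\|^2.\tag{B.2}$$

Under (b), every state is light and (B.2) is immediate. Under (a), we have $\|g\|\le1$. Since $\sum_q\int\sigma_q^2\,d\mu_q=2\|g\|^2$, Markov's inequality gives $\sum_q\mu_q(\Lambda_q^c)\le\|g\|^2$. Pairs of states of which neither is light therefore contribute at most
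$$\sum_{p<q}\mu_p(\Lambda_p^c)\mu_q(\Lambda_q^c)\le\tfrac12\|g\|^4\le\tfrac12\|g\|^2$$
to $\|g\|^2$. This proves (B.2).

By averaging over subsets, we find $I\subset\{1,\dots,m\}$ such that the terms of (B.2) with $p\in I$ and $q\notin I$ sum to at least $\|g\|^2/8$.

*Step 2: the coupling.* For $q\notin I$, set
$$G_q(x_I,y)=\sum_{p\in I}g_{pq}(x_p,y),\qquad h_q=G_q\,1\{y\in\Lambda_q,\ |G_q|\le4\}.$$
For fixed $y\in\Lambda_q$, the variable $G_q$ is a sum of independent centered terms bounded by $1$, with total variance $v\le2$. Hence $\mathbb EG_q^4\le3v^2+v\le7v$ and $\mathbb E[G_q^2;|G_q|>4]\le7v/16$. It follows that
$$w:=\sum_{q\notin I}\mathbb Eh_q^2\ge\frac9{16}\cdot\frac{\|g\|^2}8\ge\frac{\|g\|^2}{16}.$$

Let $\psi_q$ be the canonical part of $h_q$, regarded as a kernel in the two arguments $x_I$ and $y$. Taking canonical parts is an orthogonal projection, and it fixes $G_q$. Therefore
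$$|\psi_q|\le16,\qquad \mathbb E\psi_q^2\le\mathbb Eh_q^2,\qquad \mathbb E[G_q\psi_q]=\mathbb E[G_qh_q]=\mathbb Eh_q^2 .$$
With $t=1/16$, define
$$\frac{dP'}{dQ}=\prod_{q\notin I}\{1+t\psi_q(x_I,x_q)\}.$$
Since each $\psi_q$ is centered in $x_q$, this is a probability density and $x_I$ keeps its law. Since $\psi_q$ is also centered in $x_I$, each $x_q$ with $q\notin I$ keeps its law.

*Step 3: energy and entropy.* The inequality $\log(1+u)\le u$ gives
$$\mathrm{KL}(P'\|Q)=\sum_{q\notin I}\mathbb E[(1+t\psi_q)\log(1+t\psi_q)]\le t^2w .$$
Since $g$ is canonical,
$$\mathbb E_{P'}g=tw+t^2\sum_{q<q',\ q,q'\notin I}\mathbb E[g_{qq'}\psi_q\psi_{q'}].$$
For fixed $x_I$, the last sum is at least $-\sum_q\int\psi_q^2\,d\mu_q$. Under (a), this follows from the Cauchy–Schwarz inequality and $\|g\|\le1$. Under (b), it is assumed. Hence $\mathbb E_{P'}g\ge(t-t^2)w$. As $\lambda\ge1$, inequality (B.1) yields
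$$\mathrm{KL}(Q\|P)\ge\lambda(t-2t^2)w\ge\frac7{2048}\,\frac{\|f\|^2}{\lambda}\ge\frac{\|f\|^2}{300\lambda}.\qquad∎$$

*Proof of Proposition 2.3.* Let $Z,X_1,\dots,X_m\in\{0,1\}$ and $S=\sum_pX_p$. Let $P(Z=1)=\delta$ and
$$P(x\mid Z=z)\propto m^{-S}\exp\{BzS-S(S-1)\}.$$
The potentials are $Bzx_p$ and $-2x_px_q$. For fixed $B$ and $m\to\infty$, the law of $S$ given $Z=z$ converges, with all moments, to
$$\pi_z(k)\propto e^{Bzk-k(k-1)}/k!.$$
Under $\pi_0$, to two decimals, $\mathbb ES=0.55$, $\mathbb E[S(S-1)]=0.07$ and $\mathbb P(S\ge2)=0.03$.

For large $B$, the ratio $\pi_1(k+1)/\pi_1(k)=e^{B-2k}/(k+1)$ is at least $2$ when $k\le B/4$, and at most $1/2$ when $k\ge B/2$. Under $\pi_1$ we thus have $\mathbb ES\le B$ and $\mathbb E[S(S-1)]\ge cB^2$.

Now $m^2\operatorname{Cov}(X_1,X_2)$ converges to $\mathbb E[S(S-1)]-(\mathbb ES)^2$. This limit is negative at $\delta=0$. It is positive at $\delta=C/B^2$ if $C$ and then $B$ are large. For large $m$, some $\delta\in(0,C/B^2)$ therefore makes the $X_p$ pairwise independent. Only the pairs $(Z,X_p)$ then contribute to $\mathcal H^2$, and $H^2\le2\mathrm{TV}$ gives
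$$\mathcal H^2\le4\sum_p|\operatorname{Cov}(Z,X_p)|=4|\operatorname{Cov}(Z,S)|\le C/B .$$

For large $B$ and $m$, we have $P(S\ge2)<0.04$. Under $Q$, the variable $S$ is binomial with mean close to $0.55$, so $Q(S\ge2)>0.10$. Hence $H^2(P,Q)\ge0.06^2$. ∎

## Appendix C. Proofs for Section 3

*Proof of Lemma 3.1.* Under $H_0$, exchanging the two members of one pair in a single coordinate preserves the law of the data. It changes the sign of the $h_{ij}^{(p)}$ that involve this pair and this coordinate. The products $h_{ij}^{(p)}h_{ij}^{(q)}$ in (3.1) are therefore centered and orthogonal. By independence of the coordinates,
$$\mathbb ET^2=\binom m2\frac{(\mathbb Eh^2)^2}{16\ell^2},$$
where $h$ denotes any one of the $h_{ij}^{(p)}$.

By exchangeability, the probability that exactly $j$ reference values lie between two new observations is at most $2/(n_0+1)$. Thus
$$\mathbb Eh^2\le16K^2\,\frac2{n_0+1}\sum_{j\ge0}e^{-2Kj/(n_0+1)}\le48K .$$
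This proves the first claim. The second follows from Chebyshev's inequality and a union bound. ∎

## Appendix D. Proofs for Section 4

*Proof of Lemma 4.3.* The quantities $J$ and $\Theta$ are invariant under the maps $G_p$, so we may assume $\mathbf X=U$. Passing to canonical potentials multiplies their Hölder norms by at most $4$.

*Step 1: the reference sample.* Let $k=\lceil C\log n\rceil$, and choose integers $0=j_0<j_1<\dots<j_D=n_0+1$ with gaps between $k$ and $2k$. Let $U^{(p)}_{(j)}$ be the order statistics of the reference sample in coordinate $p$, with $U^{(p)}_{(0)}=0$ and $U^{(p)}_{(n_0+1)}=1$.

The $\mu_p$-mass between $U^{(p)}_{(j_{i-1})}$ and $U^{(p)}_{(j_i)}$ has a beta distribution with mean $(j_i-j_{i-1})/(n_0+1)$. By the binomial Chernoff bound, it lies within a factor $2$ of this mean except with probability $2e^{-ck}\le2n^{-3}$. This holds simultaneously for all $i$ and $p$ with probability at least $1-2m/n^2$. We fix such a reference sample.

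Let $\gamma_p:[0,1]\to[0,1]$ interpolate linearly between the values $\gamma_p(j_i/(n_0+1))=U^{(p)}_{(j_i)}$. Its slopes lie in $[1/(2B),2B]$. Moreover, $u$ and $\gamma_p(\hat F_p(u))$ lie in a common interval $[U^{(p)}_{(j_{i-1})},U^{(p)}_{(j_i)}]$. Hence
$$|\gamma_p(\hat F_p(u))-u|\le Cn^{-1}\log n.\tag{D.1}$$

*Step 2: representation of piecewise polynomials.* Let $\mathcal S\subset L^2[0,1]$ be the space of continuous functions that are polynomials of degree at most $\lceil s\rceil$ on each of $K$ equal subintervals. By scaling, $\|g'\|_2\le CK\|g\|_2$ for $g\in\mathcal S$.

Given $g\in\mathcal S$, let $G=g\circ\gamma_p$. Extend $G$ by $G(z)=(2-z)G(2-z)$ on $[1,2]$, and by zero beyond $2$. Define $\mathcal A_pg=(G-G'/K)/\sqrt2$ on $[0,\infty)$, and set it to zero elsewhere. The bounds on the slopes of $\gamma_p$ show that $\mathcal A_p:\mathcal S\to L^2(\mathbb R)$ has norm at most $C$. For $t\in[0,1]$,
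$$\langle\mathcal A_pg,\phi(t)\rangle=\int_t^\infty\{KG(z)-G'(z)\}e^{-K(z-t)}\,dz=g(\gamma_p(t)).\tag{D.2}$$

*Step 3: approximation of the potentials.* Let $g_{pq}\in\mathcal S\otimes\mathcal S$ be the Lagrange interpolant of $f_{pq}$ at equally spaced nodes, including the endpoints of the subintervals. Taylor's theorem gives $\|f_{pq}-g_{pq}\|_\infty\le C\|f_{pq}\|_{C^s}K^{-s}$. Set
$$\tilde f_{pq}(u,v)=g_{pq}\big(\gamma_p(\hat F_p(u)),\gamma_q(\hat F_q(v))\big),\qquad R=f-\tilde f .$$
By (D.1), $\sum_{p<q}\|R_{pq}\|_\infty^2\le C\zeta^2$. By (D.2),
$$\tilde f_{pq}(u,v)=\big\langle M_{pq},\,\phi(\hat F_p(u))\otimes\phi(\hat F_q(v))\big\rangle,\qquad M_{pq}=(\mathcal A_p\otimes\mathcal A_q)g_{pq}.$$
Since the marginal densities are at least $1/B$, we have $\sum_{p<q}\|M_{pq}\|^2\le C(\|f\|+\zeta)^2$. Therefore
$$\mathbb E_P\tilde f-\mathbb E_Q\tilde f=\sum_{p<q}\langle M_{pq},\Sigma_{pq}\rangle\le C(\|f\|+\zeta)\Theta.\tag{D.3}$$

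The laws $P$ and $Q$ have the same marginals, so $\mathbb E_PR-\mathbb E_QR=\mathbb E_PR^\circ$. For $\zeta\le c$, the variational formula for relative entropy and Lemma A.1 give
$$\mathbb E_PR^\circ\le\tfrac12\mathrm{KL}(P\|Q)+\tfrac12\log\mathbb E_Qe^{2R^\circ}\le\tfrac12J+C\zeta^2.\tag{D.4}$$
By (2.2), the left sides of (D.3) and (D.4) add up to $J$. This proves (4.1). ∎

*Proof of Theorem 4.1(ii).* We use random bump perturbations, following Ingster (1993). The prior is reweighted so that the normalizing constants cancel.

*Step 1: the alternatives.* Fix a nonzero $\psi\in C_c^\infty(0,1)$ with $|\psi|\le1$ and $\psi(1-u)=-\psi(u)$. Divide $[0,1]$ into $K$ equal cells. Let $b(u)$ be the index of the cell containing $u$, and put $\Psi(u)=\psi(Ku-\lfloor Ku\rfloor)$.

Let $0<\eta\le1/12$ and $\theta=\eta/m$. For signs $\xi=(\xi_{pq}^{ab})$, indexed by $p<q$ and by cells $a,b$, define
$$g_{pq}=\theta\,\xi_{pq}^{b(u_p)b(u_q)}\Psi(u_p)\Psi(u_q),\qquad w_\xi=\prod_{p<q}(1+g_{pq}),\qquad Z(\xi)=\int w_\xi .$$
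Let $P_\xi$ have density $w_\xi/Z(\xi)$, and let $Q_0$ be the uniform law on $[0,1]^m$.

The potentials $f_{pq}=\log(1+g_{pq})$ satisfy $|f_{pq}|\le1$ and $\|f_{pq}\|_{C^s}\le C\theta K^s$. For small $\eta$, we can choose an integer $K\ge c(L/\eta)^{1/s}$ such that this norm is at most $L/m$. Since $\{(1+\theta)/(1-\theta)\}^{2m}\le2$, the conditional density of each coordinate given the others lies in $[1/2,2]$. Thus $P_\xi\in\mathcal M_m(s,B,L)$.

*Step 2: distance from independence.* Write $P=P_\xi$ and $I=\{1,\dots,\lfloor m/2\rfloor\}$. Let $P^*$ be the image of $P$ when each coordinate in $I$ is reflected about the midpoint of its cell.

The law $P$ is invariant under reflecting all coordinates at once. Hence $P_I\otimes P_{I^c}$ is invariant under reflecting those in $I$. The triangle inequality gives $\mathrm{TV}(P,P_I\otimes P_{I^c})\le3d(P)$, and therefore
$$6d(P)\ge\mathrm{TV}(P,P^*)=\mathbb E_P|\tanh V|,\qquad V=\sum_{p\in I,\,q\notin I}\operatorname{artanh}g_{pq}.$$

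The kernels $\operatorname{artanh}g_{pq}$ are canonical under $Q_0$. Thus $\mathbb E_{Q_0}V^2\ge c\eta^2$, and Lemma A.1 gives $\|V\|_{L^4(Q_0)}\le3\eta$. By the Paley–Zygmund inequality, the event $E=\{|V|\ge c\eta\}$ has $Q_0(E)\ge c$.

Next, $\log w_\xi$ differs from $\sum_{p<q}\operatorname{artanh}g_{pq}$ by at most $\eta^2$. Lemma A.1 therefore shows that $\int w_\xi\le2$ and $\int1/w_\xi\le2$. The Cauchy–Schwarz inequality now gives $Q_0(E)^2\le4P(E)$. We conclude that $d(P_\xi)\ge c\eta$ for every $\xi$. Taking $\eta$ to be a suitable constant multiple of $\epsilon$ ensures $d(P_\xi)\ge\epsilon$.

*Step 3: the second moment.* Let $\mathbb E$ refer to independent uniform sign arrays $\xi$ and $\xi'$, and put $Z(\xi,\xi')=\int w_\xi w_{\xi'}$. Then $\mathbb EZ(\xi)=\mathbb EZ(\xi,\xi')=1$.

Let $\bar P$ be the mixture of the laws $P_\xi^{\otimes n}$ under the prior proportional to $Z(\xi)^n$. Its density is $\mathbb E\prod_iw_\xi(u_i)/\mathbb E[Z(\xi)^n]$. Jensen's inequality gives $\mathbb E[Z(\xi)^n]\ge1$, so
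$$1+\chi^2(\bar P,Q_0^{\otimes n})\le\mathbb E[Z(\xi,\xi')^n].$$

We bound the effect of a single sign $\xi_{pq}^{ab}$ on $\log Z(\xi,\xi')$. Let $\nu$ have density proportional to $w_\xi w_{\xi'}$ with this sign replaced by zero. Restoring the sign multiplies the integral by $1\pm x$, where
$$x=\theta\,\mathbb E_\nu\big[\Psi(u_p)\Psi(u_q)\,1\{b(u_p)=a,\ b(u_q)=b\}\big].$$
The conditional densities of $\nu$ are at most $2$, so the indicator has mean at most $4/K^2$.

Now condition on the cell of every coordinate and on its distance to the midpoint of that cell. The sides of the midpoints on which the coordinates lie then follow an Ising model without field. Its couplings are bounded by $2\operatorname{artanh}\theta\le3\theta\le1/(4m)$. By Lemma A.3, the conditional mean of $\Psi(u_p)\Psi(u_q)$ is at most $6\theta$ in absolute value. Hence $|x|\le24\theta^2/K^2$, and flipping the sign changes $\log Z(\xi,\xi')$ by at most $50\theta^2/K^2$. The same holds for the signs in $\xi'$.

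A function $F$ of independent variables with bounded differences $c_i$ satisfies $\mathbb Ee^{n(F-\mathbb EF)}\le\exp(n^2\sum c_i^2/8)$ (McDiarmid, 1989). There are at most $m^2K^2$ signs, and $\mathbb E\log Z(\xi,\xi')\le0$. Thus
$$1+\chi^2(\bar P,Q_0^{\otimes n})\le\exp\Big(\frac{313\,n^2\eta^4}{m^2K^2}\Big).$$
If $n\le c\,mK/\eta^2$ with $c$ small, then $\mathrm{TV}(\bar P,Q_0^{\otimes n})<\beta-\alpha$. Every test of level $\alpha$ then has power less than $\beta$ against some $P_\xi$. Since $mK/\eta^2\ge c\,n_*$, the proof is complete. ∎

*Proof of Theorem 4.5.* For the lower bound, use the preceding construction with $K=\lfloor r/2\rfloor$ and with $\psi$ equal to $1$ and $-1$ on the two halves of $(0,1)$. Record only the half-cell containing each coordinate. Steps 2 and 3 do not use the smoothness of $\psi$, and they apply to these labels without change.

For the upper bound, let $\delta=\epsilon/(100mr)$. The test has three stages, based on independent samples. Each of the first two uses $C\delta^{-1}\log(mr)$ observations. By Chernoff bounds, their total error probability is then at most $\min(\alpha,1-\beta)/2$.

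*Stage 1: weights.* Compute the empirical frequencies $\hat\mu_p(x)$, and call a state $x$ common at $p$ if $\hat\mu_p(x)\ge\delta$. Outside the error event, common states satisfy $\hat\mu_p(x)/2\le\mu_p(x)\le2\hat\mu_p(x)$, and all other states satisfy $\mu_p(x)\le2\delta$.

For common states, put
$$\omega_p(x)=e^{-\delta/\hat\mu_p(x)},\qquad \phi_p(x)=\mathbf e_x/\sqrt{\hat\mu_p(x)}\in\mathbb R^r,$$
where $\mathbf e_x$ is a standard basis vector. Set both to zero for the other states. With $\omega=\prod_p\omega_p$, we have
$$\mathbb E_P(1-\omega)\le\sum_{p,x}\mu_p(x)\{1-\omega_p(x)\}\le2\delta mr=\epsilon/50 .$$
The law $\tilde P\propto\omega P$ is therefore within $\epsilon/50$ of $P$ in total variation. Because $\omega$ is a product, $\tilde P$ has the form (2.1) with the same potentials as $P$. It is a product measure under $H_0$.

*Stage 2: marginals.* Reject if, for some $p$ and some common $x$, the sample mean of $\omega(\mathbf X)1\{X^{(p)}=x\}$ is below $\hat\mu_p(x)/12$. Under $H_0$, the expectation of this variable is at least $\frac{49}{50}e^{-1}\mu_p(x)\ge\hat\mu_p(x)/6$. Outside the error event, this stage does not reject under $H_0$, and it does reject if one of these expectations is below $\hat\mu_p(x)/24$. We may thus assume that the marginals of $\tilde P$ satisfy $\tilde\mu_p(x)\ge\hat\mu_p(x)/24$ on common states.

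*Stage 3: pairs.* Form $N$ batches of $2\ell$ pairs. For a pair $(\mathbf X,\mathbf X')$, put $\Delta^{(p)}=\phi_p(X^{(p)})-\phi_p(X'^{(p)})$ and
$$Y=\tfrac12\,\omega(\mathbf X)\,\omega(\mathbf X')\,\big(\Delta^{(p)}\otimes\Delta^{(q)}\big)_{p<q}.$$
Define $T_1,\dots,T_N$ from these vectors as in Section 3. Reject if $\max_b|T_b|>16\sqrt{N/\alpha}\,mr/\ell$.

Under $H_0$, we have $\mathbb EY=0$. To bound the variance, use $\omega\le1$, the orthogonality argument of Lemma 3.1, and
$$\mathbb E\langle\phi_p(X^{(p)}),\phi_p(X'^{(p)})\rangle^2=\sum_{x\text{ common}}\mu_p(x)^2/\hat\mu_p(x)^2\le4r .$$
This gives $\mathbb ET_b^2\le128m^2r^2/\ell^2$. Stage 3 therefore rejects under $H_0$ with probability at most $\alpha/2$.

For the power, let $v=\sum_p\{\|\phi_p(X^{(p)})\|^2+\|\phi_p(X'^{(p)})\|^2\}$. Then $\|Y\|\le ve^{-\delta v}\le1/\delta$. The mean of $Y$ is $(\mathbb E_P\omega)^2$ times the array of cross-covariances of the $\phi_p$ under $\tilde P$. By Stage 2, Theorem 2.2(i) and $d(\tilde P)\ge\epsilon/2$,
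$$\|\mathbb EY\|^2\ge c\sum_{p<q}\chi^2(\tilde P_{pq},\tilde\mu_p\otimes\tilde\mu_q)\ge c\sum_{p<q}H^2(\tilde P_{pq},\tilde\mu_p\otimes\tilde\mu_q)\ge c\epsilon^2 .$$
For $\ell=\lceil Cmr/\epsilon^2\rceil$, we have $\ell\|\mathbb EY\|\ge2/\delta$, and $c_0\|\mathbb EY\|^2$ exceeds the threshold. By Lemma A.2, Stage 3 rejects with probability at least $(1+\beta)/2$. ∎

## References

Albert, M., Laurent, B., Marrel, A. and Meynaoui, A. (2022). Adaptive test of independence based on HSIC measures. *Ann. Statist.* 50.

Berrett, T. B., Kontoyiannis, I. and Samworth, R. J. (2021). Optimal rates for independence testing via U-statistic permutation tests. *Ann. Statist.* 49.

Cai, T. T. and Ma, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. *Bernoulli* 19.

Canonne, C. L., Chen, X., Kamath, G., Levi, A. and Waingarten, E. (2021). Random restrictions of high-dimensional distributions and uniformity testing with subcube conditioning. *Proc. SODA*.

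Carlier, G. and Laborde, M. (2020). A differential approach to the multi-marginal Schrödinger system. *SIAM J. Math. Anal.* 52.

Daskalakis, C., Dikkala, N. and Kamath, G. (2019). Testing Ising models. *IEEE Trans. Inform. Theory* 65.

Daskalakis, C. and Pan, Q. (2017). Square Hellinger subadditivity for Bayesian networks and its applications to identity testing. *Proc. COLT*.

Ding, M., Daskalakis, C. and Feizi, S. (2021). GANs with conditional independence graphs: on subadditivity of probability divergences. *Proc. AISTATS*.

Drton, M., Han, F. and Shi, H. (2020). High-dimensional consistent independence testing with maxima of rank correlations. *Ann. Statist.* 48.

Gheissari, R., Lubetzky, E. and Peres, Y. (2018). Concentration inequalities for polynomials of contracting Ising models. *Electron. Commun. Probab.* 23.

Giné, E., Latała, R. and Zinn, J. (2000). Exponential and moment inequalities for U-statistics. In *High Dimensional Probability II*. Birkhäuser.

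Gretton, A., Bousquet, O., Smola, A. and Schölkopf, B. (2005). Measuring statistical dependence with Hilbert–Schmidt norms. *Proc. ALT*.

Han, F., Chen, S. and Liu, H. (2017). Distribution-free tests of independence in high dimensions. *Biometrika* 104.

Ingster, Yu. I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives I–III. *Math. Methods Statist.* 2.

Kim, I., Balakrishnan, S. and Wasserman, L. (2022). Minimax optimality of permutation tests. *Ann. Statist.* 50.

Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross U-statistics. *Bernoulli* 30.

Leung, D. and Drton, M. (2018). Testing independence in high dimensions with sums of rank correlations. *Ann. Statist.* 46.

Leung, D. and Shao, Q.-M. (2019). Asymptotic power of Rao's score test for independence in high dimensions. *Bernoulli* 25.

Li, T. and Yuan, M. (2024). On the optimality of Gaussian kernel based nonparametric tests against smooth alternatives. *J. Mach. Learn. Res.* 25.

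McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics*. Cambridge University Press.

Montgomery-Smith, S. J. (1993). Comparison of sums of independent identically distributed random vectors. *Probab. Math. Statist.* 14.

O'Donnell, R. and Zhao, Y. (2018). On closeness to $k$-wise uniformity. *Proc. RANDOM*.

Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* 22.

Schott, J. R. (2005). Testing for complete independence in high dimensions. *Biometrika* 92.

Sei, T. and Yano, K. (2024). Minimum information dependence modeling. *Bernoulli* 30.

Yao, S., Zhang, X. and Shao, X. (2018). Testing mutual independence in high dimension via distance covariance. *J. R. Stat. Soc. Ser. B* 80.

Zhao, P., Wang, H. and Feng, L. (2026). Rank-based tests for mutual independence of high-dimensional random vectors via $L_q$ norm. arXiv:2605.25380.
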